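\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Einstein extensions of Ricci solitons]{Einstein extensions of Ricci solitons with cocompact symmetry}
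\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which expanding Ricci solitons with cocompact isometry group have an Einstein one-dimensional extension. Such an extension exists, along with warped product Einstein extensions of every higher dimension, whenever a connected or a unimodular group acts cocompactly. In general it exists exactly when the soliton vector field is tangent to the orbits of the isometry group of the universal cover. A four-dimensional example shows that this can fail. The proofs rest on a structure theorem that places no condition on the group or on its orbit types.
\end{abstract}

\maketitle

\section{Introduction}

A complete connected Riemannian manifold $(M,g)$ is a \emph{Ricci soliton} if
\begin{equation}\label{eq:soliton}
\Ric=\lambda g+\tfrac12\Lie_Xg
\end{equation}
for a constant $\lambda$ and a vector field $X$. It is \emph{expanding} if $\lambda<0$, and \emph{trivial} if $X$ is a Killing field. This paper concerns the passage from an expanding soliton to an Einstein metric in one more dimension. If $M^{n-1}$ has bounded curvature, then $X$ has a global flow $\phi_t$. For $\alpha\neq0$ we call
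\[
\hat M^n=\R\times M,\qquad \hat g=dr^2+\phi_{\alpha r}^*g
\]
a \emph{one-dimensional extension} of $M$. For a real number $m>0$, the extension is \emph{$(\lambda,n+m)$-Einstein} if, for some $L\ne0$, the function $w=e^{Lr}$ satisfies
\[
\Hess w=\frac wm\big(\widehat{\Ric}-\lambda\hat g\big).
\]

Lauret \cite{La1} found Einstein extensions of nilsolitons. He, Petersen and Wylie \cite[Theorems 1.1 and 1.4]{HPW} constructed Einstein and $(\lambda,n+m)$-Einstein extensions of homogeneous solitons with normal derivation; see also \cite{LL,Laf}. Jablonski \cite{Ja} then proved that homogeneous solitons are algebraic, which removes the normality assumption. B\"ohm and Lafuente \cite{BL2} showed that the expanding ones are solvsolitons.

Beyond homogeneous spaces, Lafuente and Thompson \cite[Theorem G]{LT} obtained Einstein extensions of \emph{affine} solitons. These live on bundles over a closed manifold with simply connected nilpotent fibre, and their flow acts on the fibres by automorphisms. For Einstein metrics, Martinez Wagner \cite{MW} recently proved that a connected cocompact group forces a product splitting, as conjectured in \cite{BL3}.

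Our first result replaces homogeneity by cocompactness.

\begin{thm}\label{thm:main}
Let $(M^{n-1},g)$ be a non-trivial expanding Ricci soliton. Suppose that a closed group of isometries, which is either connected or unimodular, acts cocompactly on $M$ or on a Riemannian covering of $M$. Then $M$ has constant scalar curvature. It admits a $\lambda$-Einstein one-dimensional extension, and a $(\lambda,n+m)$-Einstein one-dimensional extension for every $m>0$.
\end{thm}

\begin{rem}
The connected case contains the homogeneous results. The unimodular case contains the solitons of \cite{LT}, whose monodromy preserves volume. It also contains every non-trivial expanding soliton that covers a closed Riemannian manifold, whether or not $X$ descends. Singular orbits are allowed, and nothing is assumed about $X$ beyond \eqref{eq:soliton}.
\end{rem}

For an arbitrary cocompact group there is an exact criterion. A \emph{scalar curvature invariant} means a complete contraction of a tensor product of covariant derivatives $\nabla^jR$, $j\geq0$, of the curvature tensor.

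\begin{thm}\label{thm:criterion}
Let $(M^{n-1},g)$ be a non-trivial expanding Ricci soliton whose universal cover $\tilde M$ has cocompact isometry group. The following are equivalent.
\begin{enumerate}
\item $M$ admits an Einstein one-dimensional extension.
\item $M$ admits a $(\lambda,n+m)$-Einstein one-dimensional extension for some $m>0$.
\item $M$ admits such an extension for every $m>0$.
\item Every scalar curvature invariant is constant along the flow of $X$.
\item The lift of $X$ is tangent to the orbits of $\Iso(\tilde M)$.
\end{enumerate}
These conditions always hold when $\dim M\le3$.
\end{thm}

The hypothesis on the group in Theorem \ref{thm:main} cannot be dropped, and the dimension bound is sharp.

\begin{thm}\label{thm:example}
There is an expanding Ricci soliton on $\R^4$ with cocompact isometry group and non-constant scalar curvature. It has no Einstein or $(\lambda,n+m)$-Einstein one-dimensional extension.
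\end{thm}

\begin{rem}
We do not know whether constant scalar curvature alone implies the conditions of Theorem \ref{thm:criterion}.
\end{rem}

The main tool is Theorem \ref{thm:structure}. It states that every simply connected expanding soliton with cocompact isometry group is a harmonic family of nilsolitons over a base satisfying an Einstein-type equation. This was known for affine solitons \cite[Theorem A]{LT}, and for Einstein metrics with a connected group \cite{BL2,BL3,MW}. We record three further consequences.

\begin{cor}\label{cor:codim}
A non-trivial expanding Ricci soliton with a closed cocompact group of isometries, connected or unimodular, embeds isometrically with any positive codimension in a $\lambda$-Einstein manifold with cocompact isometry group.
\end{cor}

\begin{cor}\label{cor:split}
An expanding Ricci soliton on which a connected group of isometries acts cocompactly is the Riemannian product of a solvsoliton and a compact Einstein manifold. Either factor may be a point.
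\end{cor}

\begin{thm}\label{thm:converse}
Suppose that a closed non-unimodular group, possibly disconnected, acts isometrically and cocompactly on a simply connected Einstein manifold with $\lambda<0$. Then the manifold is a one-dimensional extension of a non-trivial Ricci soliton with cocompact isometry group.
\end{thm}

\begin{rem}
Corollary \ref{cor:split} combines Theorem \ref{thm:main} with the splitting theorem of the preprint \cite{MW}. No other result here depends on \cite{MW}.
\end{rem}

Section 2 collects the formulas for extensions, a way to integrate over the orbit space, and the $\beta$-volume of B\"ohm and Lafuente. Section 3 proves the structure theorem. Section 4 proves Theorems \ref{thm:main} and \ref{thm:criterion}, and Section 5 contains the example and the applications. The appendix gives a short proof of the algebraic lemma that we need.

\section{Preliminaries}

This section has three parts. The first reduces the existence of extensions to a condition on $M$. The other two construct the weight and the function that are compared in Section 3.

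From now on we scale so that $\lambda=-1$, and we put $S=\Ric+I$. We identify symmetric $2$-tensors with endomorphisms, but $\Lie_XS$ always denotes the Lie derivative of the endomorphism. All solitons below have bounded curvature. Since $S=\frac12\Lie_Xg$ is bounded, the radial component of $X$ grows at most linearly, so $X$ is complete. The evolution of scalar curvature under the Ricci flow gives
\begin{equation}\label{eq:scal}
\Delta\,\scal+X\scal=2(\tr S-|S|^2).
\end{equation}

\subsection{One-dimensional extensions}

\begin{definition}
A soliton is \emph{normal} if its scalar curvature is constant and $\Lie_XS=0$.
\end{definition}

This condition is local, and it is unchanged when a Killing field is added to $X$. The next lemma is the computation of \cite{HPW} without homogeneity; compare \cite{AN}.

\begin{lem}\label{lem:ext}
For a non-trivial expanding soliton, each of the conditions (1), (2), (3) of Theorem \ref{thm:criterion} is equivalent to normality. For a normal soliton one may take $\alpha^2=1/(\tr S+m)$ and $L=\alpha$, where $m=0$ gives a $(-1)$-Einstein extension.
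\end{lem}

\begin{proof}
The maps $\Psi_t(r,x)=(r+t,\phi_{-\alpha t}x)$ are isometries of $\hat g$, so it suffices to compute at $r=0$. There the shape operator is $\alpha S$, with $r$-derivative $\alpha^2\Lie_XS$. Put $\xi=\partial_r$ and $s=\tr S$. The radial, Codazzi and Gauss equations, with $\dv S=\frac12ds$, give
\begin{equation}\label{eq:hatRic}
\begin{aligned}
\widehat{\Ric}(\xi,\xi)&=-\alpha^2(Xs+|S|^2),\qquad \widehat{\Ric}(\xi,\cdot)|_{TM}=-\tfrac\alpha2ds,\\
\widehat{\Ric}|_{TM}&=S-I-\alpha^2(sS+\Lie_XS).
\end{aligned}
\end{equation}
Also $w^{-1}\Hess w=L^2dr^2+L\alpha S$. Under any of the three conditions the mixed term vanishes. Hence $s$ is constant, and $s=|S|^2>0$ by \eqref{eq:scal}.

If $\hat g$ is Einstein with constant $c$, then $c=-\alpha^2s$ and $(1+c)(S-I)=\alpha^2\Lie_XS$. The trace gives $c=-1$ or $\scal=0$. In the second case $|\Ric|^2=0$ by \eqref{eq:scal}, so $S=I$. In both cases $\Lie_XS=0$.

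For constant $s$, the $(-1,n+m)$-Einstein equation reads
\[
\alpha^2s+mL^2=1,\qquad (1-\alpha^2s-mL\alpha)S=\alpha^2\Lie_XS.
\]
Taking the trace of the second equation shows that both of its sides vanish. Conversely, for a normal soliton the stated $\alpha$ and $L$ solve both equations for every $m\ge0$.
\end{proof}

\subsection{Integration over the orbit space}

Let $G\subset\Iso(M)$ be a closed subgroup, with identity component $G^0$. We regard its Lie algebra $\fg$ as an algebra of Killing fields, and write $\fr$ and $\fn$ for its radical and nilradical.

\begin{definition}
The group $G$ is \emph{admissible} if $M/G$ is compact and $\gamma^*X-X\in\fg$ for all $\gamma\in G$.
\end{definition}

Since $\gamma^*X-X$ is always a Killing field, any cocompact open subgroup of $\Iso(M)$ is admissible. The group of all lifts of an admissible group to $\tilde M$ is again admissible.

Let $G$ be admissible. Then $[X,\fg]\subset\fg$, and $X$ maps $G$-invariant functions to $G$-invariant functions. Moreover $\phi_t$ normalizes $G$. Indeed, if $\gamma^*X=X+K$, then $\phi_{-t}\gamma^{-1}\phi_t\gamma$ is the flow of the time-dependent field $\phi_t^*K\in\fg$, so it lies in $G^0$. Put
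\[
\chi(\gamma)=\big|\det(\gamma_*|_\fg)\big|,\qquad \tau=\tr(\ad_X|_\fg).
\]
Derivations of $\fg$ map $\fr$ into $\fn$, and $\mathrm{Aut}(\fg)$ has finitely many components. So $\mathrm{Aut}(\fg)$ acts on $\fr/\fn$ through a finite group. It also preserves the Killing form of $\fg/\fr$. Hence $\chi$ and $\tau$ may be computed on $\fn$ instead of $\fg$.

We write $\dv_f=e^f\dv e^{-f}$ and $\Delta_f=\dv_f\nabla$. The following weight plays the role of Perelman's conjugate heat density \cite{Pe}. It is also a relative of the modified Helmholtz decomposition in \cite{BL2}.

\begin{lem}\label{lem:measure}
Let $G$ be admissible. There are a smooth function $f$ on $M$ and a probability measure $\nu$ on $M/G$ with the following properties, where $W=X+\nabla f$.
\begin{enumerate}
\item $f\circ\gamma=f-\log\chi(\gamma)$ for $\gamma\in G$, and $\dv_fW=-\tau$.
\item $\int\dv_fZ\,d\nu=0$ and $\int W\psi\,d\nu=0$ for all smooth $G$-invariant vector fields $Z$ and functions $\psi$.
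\item A $G$-invariant Borel set is $\nu$-null exactly when it has zero volume.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Box=\Delta+X$. For invariant $\psi$, the function $\Box\psi$ is invariant, and it is nonnegative at a minimum of $\psi$. By the Hahn--Banach theorem, the zero functional on the space of all such $\Box\psi$ extends to a linear functional on $C(M/G)$ dominated by $\max$. This is a probability measure $\nu$ with $\int\Box\psi\,d\nu=0$.

For $\eta\in C_c^\infty(M)$ put $\Av\eta(x)=\int_G\eta(\gamma x)\,d\gamma$, using a right Haar measure. The operator $\Av$ commutes with $\Delta$ and with invariant vector fields. If $\sigma\in G$ or $\sigma=\phi_t$, a change of variables gives
\[
\Av(\eta\circ\sigma)=\big|\det(\sigma_*|_\fg)\big|^{-1}(\Av\eta)\circ\sigma.
\]
Since $(\phi_t)_*=e^{-t\,\ad_X}$ on $\fg$, we get $\Av(X\eta)=X\Av\eta+\tau\Av\eta$. Choose $\kappa\in C_c^\infty(M)$ with $\kappa\ge0$ and $\Av\kappa=1$.

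Define a nonzero Radon measure $\rho$ on $M$ by $\int\eta\,d\rho=\int\Av\eta\,d\nu$. Then $\int\Box\eta\,d\rho=\tau\int\eta\,d\rho$. By elliptic regularity and the strong maximum principle, $\rho=e^{-f}d\mathrm{vol}$ for a smooth function $f$. The equation for $\rho$ now says that $\dv_fW=-\tau$. The formula for $\Av(\eta\circ\gamma)$ gives the rest of (1).

For invariant $\psi$ we have $\int\psi\,d\nu=\int\kappa\psi\,d\rho$, which gives (3). Finally
\[
\int\dv_fZ\,d\nu=-\int Z\kappa\,d\rho=-\int Z(\Av\kappa)\,d\nu=0,
\]
and $W\psi=\Box\psi-\dv_f\nabla\psi$. This proves (2).
\end{proof}

\subsection{The $\beta$-volume}

The next lemma is a form of results of Lauret \cite{La2} and B\"ohm--Lafuente \cite{BL1,BL2}, where the weights are called $\beta^+$. It is proved in the appendix.

\begin{lem}\label{lem:filtration}
A nilpotent Lie algebra $\fn$ has a basis $U_1,\dots,U_k$ and weights $\beta_1\ge\dots\ge\beta_k>0$ such that the subspaces $\fn_s=\mathrm{span}\{U_i:\beta_i\ge s\}$ satisfy:
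\begin{enumerate}
\item $[\fn_s,\fn_t]\subset\fn_{s+t}$;
\item $\sum\beta_i^2=\sum\beta_i=:b$;
\item every automorphism $\Phi$ preserves each $\fn_s$, and
\[
\int_0^\infty\log\big|\det(\Phi|_{\fn_s})\big|\,ds=\log|\det\Phi|.
\]
\end{enumerate}
In particular $\int_0^\infty\tr(D|_{\fn_s})\,ds=\tr D$ for every derivation $D$.
\end{lem}

Apply this to the nilradical of $\fg$. Let $M_0$ be the open set where $\fn$ acts locally freely. If $U\in\fn$ vanishes at a point, then $\ad_U$ is both nilpotent and semisimple on $\fg$, so $U$ is central. The isotropy algebra of $\fn$ is therefore the same at all principal points of the $G^0$-action, and hence it is zero there. So $M\setminus M_0$ has zero volume.

On $M_0$ let $v_s$ be the length of the wedge product of those $U_i$ that lie in $\fn_s$. Let $\Pi_s$ be the orthogonal projection onto the span of their values. Define
\[
u=\int_0^\infty\log v_s\,ds,\qquad E=\int_0^\infty\Pi_s\,ds.
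\]
Both integrals are finite sums. Since $\beta_k>0$, the function $u$ tends to $-\infty$ at $M\setminus M_0$. The tensor $E$ is $G$-invariant with nonzero eigenvalues $\beta_i$, so $|E|^2=\tr E=b$. Lemma \ref{lem:filtration}(3) gives
\begin{equation}\label{eq:u}
u\circ\gamma=u-\log\chi(\gamma),\qquad Zu=\tfrac12\ip{\Lie_Zg}{E}+\tr(\ad_Z|_\fn),
\end{equation}
for $\gamma\in G$ and any vector field $Z$ with $[Z,\fn]\subset\fn$.

Let $\mathcal H$ be the distribution orthogonal to the orbits of $\fn$. For $Y\in\mathcal H$ let $T_Y$ be their shape operator, so that $g(T_YU,V)=\frac12Yg(U,V)$ for $U,V\in\fn$. The inequality in the next lemma is essentially from \cite{BL2}.

\begin{lem}\label{lem:Q}
On $M_0$ we have $\dv E=-du$ and $Q:=\Delta u+\ip{\Ric}{E}\ge0$. If $Q\equiv0$, then $\mathcal H$ is integrable, every $T_Y$ commutes with $E$, and at each point $E$ induces a derivation of $\fn$.
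\end{lem}

\begin{proof}
Let $Z$ be a local $\fn$-invariant field. Then $\Pi_sZ$ is an invariant field tangent to the orbits of the unimodular algebra $\fn_s$, so it is divergence free. Hence $(\dv E)(Z)=-\ip{\nabla Z}{E}=-Zu$ by \eqref{eq:u}. Such fields span each tangent space, which proves the first claim.

Fix $x\in M_0$. By Gram--Schmidt, which changes $u$ by a constant, we may assume that the $e_i=U_i(x)$ are orthonormal. Complete them to an orthonormal basis of $T_xM$ by vectors $e_p$, and put $\beta_p=0$. The indices satisfy $i,j,l\le k<p,q$, while $A,B$ are arbitrary. Write $[U_i,U_j]=\sum c_{ij}^lU_l$ and $K^l_{AB}=\ip{\nabla_{e_A}U_l}{e_B}$. Then $K^l_{AB}$ is skew in $A,B$, and Koszul's formula gives $2K^l_{ij}=c_{ij}^l+c_{il}^j+c_{lj}^i$.

Bochner's formula for Killing fields gives
\[
\Delta\log v_s+\ip{\Ric}{\Pi_s}=\sum_{\beta_l\ge s}|\nabla U_l|^2-\frac12\sum_A\sum_{\beta_j,\beta_l\ge s}(K^l_{Aj}+K^j_{Al})^2.
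\]
If $\beta_A<s\le\beta_j,\beta_l$, then $K^l_{Aj}=K^j_{Al}$, so the mixed terms cancel. The Killing form of $\fn_s$ vanishes, so the terms with all three weights at least $s$ sum to $-\frac14\sum(c_{ij}^l)^2$. The right side therefore equals
\[
\sum_{\beta_l\ge s>\beta_A,\beta_B}(K^l_{AB})^2-\frac14\sum_{\beta_i,\beta_j,\beta_l\ge s}(c_{ij}^l)^2 .
\]
If $c_{ij}^l\ne0$, then $\beta_l\ge\beta_i+\beta_j$. If $\beta_l>\max(\beta_i,\beta_j)$, then $2K^l_{ij}=c^l_{ij}$. Integrating in $s$ we obtain
\[
Q=\frac14\sum(\beta_l-\beta_i-\beta_j)(c_{ij}^l)^2+2\sum_{\beta_l>\beta_i}(\beta_l-\beta_i)(K^l_{pi})^2+\sum\beta_l(K^l_{pq})^2 .
\]
Every term is nonnegative. The equality statement follows because $K^l_{pi}=\ip{T_{e_p}e_l}{e_i}$ and $K^l_{pq}=-\frac12\ip{[e_p,e_q]}{U_l}$, where $e_p,e_q$ are extended as sections of $\mathcal H$.
\end{proof}

\section{The structure of solitons with cocompact symmetry}

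We first show that the weight $f$ of Lemma \ref{lem:measure} agrees with $u$, and then describe the metric. The first step is a weighted integral version of the Cauchy--Schwarz argument that Lafuente and Lauret \cite{LL} used for homogeneous spaces. Entropy arguments for collapsed solitons go back to Lott \cite{Lo}.

\begin{prop}\label{prop:key}
Let $G$ be admissible. Then $M_0=M$, $Q=0$, the function $u-f$ is constant, and
\begin{equation}\label{eq:key}
\Ric+\Hess u=-g+E,\qquad \Delta u=|\nabla u|^2.
\end{equation}
\end{prop}

\begin{proof}
Put $\Ric_f=\Ric+\Hess f$, $R_f=\scal+2\Delta f-|\nabla f|^2$ and
\[
F=\Ric_f+g=\tfrac12\Lie_Wg.
\]
These are $G$-invariant because $df$ is. All integrals below are taken with respect to $\nu$.

\smallskip
\textsc{Step 1.} We use the standard identities
\begin{equation}\label{eq:bianchi}
\dv_f\Ric_f=\tfrac12dR_f,\qquad \tfrac12\dv_f\dv_f\Lie_Wg=\Delta_f\dv_fW+\dv_f\big(\Ric_f(W)\big).
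\end{equation}
The second follows from $\nabla_i\nabla_jW_i-f_i\nabla_jW_i=\nabla_j\dv_fW+(\Ric_f)_{ij}W_i$, since $\dv_f\dv_f$ annihilates $2$-forms. As $\dv_fW$ is constant, we get
\[
\dv_f\dv_fF=\tfrac12WR_f+\ip{\Ric_f}{F}=\tfrac12WR_f+|F|^2-\tr F.
\]
By Lemma \ref{lem:measure}(2),
\begin{equation}\label{eq:int1}
\int|F|^2=\int\tr F.
\end{equation}

\textsc{Step 2.} The function $\psi=u-f$ on $M_0$ is $G$-invariant. Since $\nabla f$ commutes with $\fn$, formula \eqref{eq:u} gives
\[
Wu=\ip FE+\tau,\qquad \ip{\nabla f}{\nabla u}=\ip{\Hess f}{E}.
\]
Also $Wf=\dv W+\tau=\tr F+\tau$. Together with Lemma \ref{lem:Q} this yields
\begin{equation}\label{eq:psi}
W\psi=\ip FE-\tr F,\qquad \Delta_f\psi=Q+b-\ip FE-\Delta_ff.
\end{equation}

Let $\zeta$ be a smooth convex function that is constant on $(-\infty,0]$ and has $\zeta'=1$ on $[1,\infty)$. Then $\zeta(\psi+j)$ extends to a smooth invariant function on $M$. Lemma \ref{lem:measure}(2) gives
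\[
\int\zeta'(\psi+j)\,W\psi=0,\qquad \int\zeta'(\psi+j)\,\Delta_f\psi\le0 .
\]
As $j\to\infty$, $\zeta'(\psi+j)$ increases to $1$ almost everywhere. All terms on the right sides of \eqref{eq:psi} are bounded, except possibly $Q\ge0$. Moreover $\int\Delta_ff=0$, since $\nabla f$ is invariant. Hence
\[
\int\ip FE=\int\tr F,\qquad \int Q\le\int\ip FE-b.
\]
Combining this with \eqref{eq:int1} and $|E|^2=b$, we find
\[
\int\big(|F-E|^2+Q\big)\le\int\big(|F|^2-\ip FE\big)=0.
\]
Thus $F=E$ and $Q=0$ on $M_0$.

\smallskip
\textsc{Step 3.} The function $f$ is $\fn$-invariant, so $E\nabla f=0$. By \eqref{eq:bianchi} and Lemma \ref{lem:Q}, on $M_0$ we have
\[
\tfrac12dR_f=\dv_f(E-g)=-du+df=-d\psi .
\]
So $\psi$ is bounded on each component of $M_0$. Since $\psi\to-\infty$ at $M\setminus M_0$, it follows that $M_0=M$.

Now \eqref{eq:psi} reads $\Delta_f\psi=-\Delta_ff$. Also $R_f=\tr\Ric_f+\Delta_ff$, and $\tr\Ric_f$ is constant. Therefore $\Delta_f\psi-2\psi$ is constant. Comparing its values at a maximum and a minimum of $\psi$ shows that $\psi$ is constant. This gives \eqref{eq:key}.
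\end{proof}

Suppose that $M=P\times N$, where $N$ is a simply connected nilpotent Lie group, and that $g=g_P+h_x$ for a family of left invariant metrics $h_x$, $x\in P$. Then $T_Y=\frac12h^{-1}\partial_Yh$ is a $1$-form on $P$ with values in $\mathrm{End}(\fn)$. The equation $\dv T=0$ says that $h$ is a harmonic map into the symmetric space of inner products on $\fn$. For a derivation $D$ of $\fn$, let $X_D$ be the vector field generated by the automorphisms $e^{tD}$ of $N$. If $D$ is symmetric for every $h_x$, then $\frac12\Lie_{X_D}g=0\oplus D$.

\begin{thm}\label{thm:structure}
Let $M$ be a simply connected expanding soliton with an admissible group $G$. Then $M=P\times N$ and $g=g_P+h_x$ as above, where $N$ has Lie algebra $\fn$, and the following hold.
\begin{enumerate}
\item There is a derivation $\beta$, independent of $x$, with $\Ric^{h_x}=-I+\beta$ and $E=0\oplus\beta$.
\item Each $T_Y$ is a derivation commuting with $\beta$, and $\dv T=0$.
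\item $\Ric^P(Y,Y')=-g_P(Y,Y')+\tr(T_YT_{Y'})$.
\item $du(Y)=\tr T_Y$, and $u$ is harmonic on $P$.
\item $X-X_\beta+\nabla u$ is a Killing field, and $\scal=b-\dim M-|\nabla u|^2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:key} and Lemma \ref{lem:Q}, $\fn$ acts locally freely and $\mathcal H$ is integrable. So the $\fn$-valued $1$-form that vanishes on $\mathcal H$ and is the identity on $\fn$ satisfies the Maurer--Cartan equation. As $M$ is simply connected, it integrates to an $N$-equivariant map $M\to N$ that is constant on the leaves of $\mathcal H$. Let $P$ be the preimage of the identity. Then $M=P\times N$, and the metric has the stated form.

At $x\in P$, the tensor $E$ induces a derivation $\beta_x$ whose eigenspaces are the $h_x$-orthogonal splitting of a fixed flag. Each $T_Y$ commutes with $\beta_x$ and so preserves the flag. Hence $\partial_Y\beta_x=[\beta_x,T_Y]=0$, and $\beta_x=\beta$ is constant.

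Let $v=|U_1\wedge\dots\wedge U_k|$ and $\varphi=u-\log v$. Then $\varphi$ is $G$-invariant, and $d\varphi(Y)=\tr(T_Y(\beta-I))$. O'Neill's formulas \cite[Chapter 9]{Be} give
\[
\Ric|_{\fn}=\Ric^h-\dv T-T_{\nabla\log v},\qquad \Ric|_{TP}=\Ric^P-\Hess^P\log v-\tr(T\,T).
\]
Put $\Theta=\dv T-T_{\nabla\varphi}$. The vertical part of \eqref{eq:key} becomes
\[
\Theta=\Ric^h-(\beta-I).
\]

Let $\pi$ denote the action of $\mathrm{End}(\fn)$ on tensors. For a fixed tensor $\mu$ on $\fn$ we have $\partial_Y|\mu|_h^2=2\ip{\pi(T_Y)\mu}{\mu}$. Differentiating again, we get on $P$
\begin{equation}\label{eq:convex}
\tfrac12\Delta_\varphi|\mu|_h^2=\ip{\pi(\Theta)\mu}{\mu}+2\sum_p|\pi(T_{e_p})\mu|^2 .
\end{equation}
Take $\mu$ to be the Lie bracket, with $|\mu|^2=\sum_{i,j,l}(c^l_{ij})^2$. The formula for the Ricci curvature of a nilpotent group \cite{La1} says that $\ip{\pi(\Theta)\mu}{\mu}=4\tr(\Theta\,\Ric^h)$. Since $\Delta_\varphi\varphi=\tr(\Theta(\beta-I))$, we obtain
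\[
\Delta_\varphi\big(\tfrac18|\mu|_h^2-\varphi\big)=|\Theta|^2+\tfrac12\sum_p|\pi(T_{e_p})\mu|^2.
\]
A similar argument is used for Einstein metrics in \cite{BL2}. The function on the left is $G$-invariant, so it attains its maximum on $P$ and is constant. Thus $\Theta=0$ and each $T_Y$ is a derivation.

Lemma \ref{lem:filtration} now gives $\tr(T_Y\beta)=\tr T_Y$, so $\varphi$ is constant. This proves (1), (2) and (4). The horizontal part of \eqref{eq:key} is (3). Finally, \eqref{eq:key} says that $S=\frac12\Lie_{X_\beta}g-\Hess u$. This identity and its trace give (5).
\end{proof}

\section{Existence of one-dimensional extensions}

In this section we split $u$ into a linear part coming from Killing fields and a remainder, which turns out to be the only obstruction to normality. Until the proofs of the main theorems, $M$ and $G$ are as in Theorem \ref{thm:structure}.

\begin{lem}\label{lem:normal}
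If $\nabla u$ is parallel on $P$ and $T_{\nabla u}$ is constant, then the soliton is normal.
\end{lem}

\begin{proof}
In this case $\Hess u=0\oplus T_{\nabla u}$. So $S=0\oplus D$, where $D=\beta-T_{\nabla u}$ is a constant derivation that is symmetric for every $h_x$. Hence $\tr S$ is constant and $X-X_D$ is a Killing field. Since $e^{tD}$ commutes with $D$, we have $\Lie_XS=\Lie_{X_D}S=0$.
\end{proof}

The group $G$ permutes the leaves of $\mathcal H$, and $N$ permutes them simply transitively. Thus $G=G_P\ltimes N$, where $G_P$ is the stabilizer of the leaf $P$ and acts cocompactly on it. The Lie algebra of $G_P$ is isomorphic to $\fg/\fn$. It is therefore the sum of a semisimple algebra and its centre $\fz\cong\fr/\fn$.

Let $G'=G'_P\ltimes N$ be the finite index subgroup acting trivially on $\fr/\fn$. It is admissible, and $G'_P$ fixes every element of $\fz$. For horizontal $N$-invariant fields, $\dv_u$ is the divergence on $P$. So Lemma \ref{lem:measure} and Proposition \ref{prop:key}, applied to $G'$, give the divergence theorem for $G'_P$-invariant fields on $P$.

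\begin{lem}\label{lem:parallel}
Let $Z\in\fz$. Then $Z$ is parallel on $P$, and $T_Z$ is a constant endomorphism commuting with every $T_Y$ and with $G_P'$. Moreover $Z=\nabla\ell_Z$ on $P$, where
\[
\ell_Z=\sum_c c\,\log\mathrm{vol}_h\big(\ker(T_Z-c)\big)
\]
and $\mathrm{vol}_h$ denotes the length of the wedge product of a fixed basis.
\end{lem}

\begin{proof}
Let $B=\ad_Z|_\fn$, so that $T_Z=\frac12(B+B^*)$. As $B$ commutes with $G'_P$, the function $|B|_h^2$ is $G'_P$-invariant. By \eqref{eq:convex} with $\Theta=0$ and $\varphi$ constant,
\[
\Delta|B|_h^2=4\sum_p|[T_{e_p},B]|^2 .
\]
The maximum principle gives $[T_Y,B]=0$ for all $Y$. Taking adjoints gives $[T_Y,B^*]=0$, and so $\partial_YB^*=2[B^*,T_Y]=0$. Hence $T_Z$ is constant and commutes with every $T_Y$. For $\gamma\in G'_P$, the map $\gamma_*$ is an isometry from $h_x$ to $h_{\gamma x}$ commuting with $B$. It therefore commutes with $B^*$ and $T_Z$.

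It follows that $d\ell_Z(Y)=\tr(T_ZT_Y)$. By Theorem \ref{thm:structure}(3),
\begin{equation}\label{eq:RicZ}
\Ric^P(Z)=-Z+\nabla\ell_Z .
\end{equation}
Let $\Omega=dZ^\flat$ on $P$. Since $Z$ is a Killing field, $\delta\Omega=2\,\Ric^P(Z)^\flat$. Applying $d$ and using \eqref{eq:RicZ} gives $d\delta\Omega=-2\Omega$. The form $\Omega$ is $G'_P$-invariant, so we may integrate by parts to get
\[
\int\big(|\delta\Omega|^2+2|\Omega|^2\big)=0 .
\]
Thus $\Omega=0$ and $Z$ is parallel. Then $\Ric^P(Z)=0$, and \eqref{eq:RicZ} gives $Z=\nabla\ell_Z$.
\end{proof}

\begin{rem}
For Einstein manifolds with a connected solvable group, the commutation relations and the closed form $\tr(T_ZT_\cdot)$ appear in \cite{MW}, extending work of Heber \cite{He}. There the argument continues with an upper bound on $\Ric^P$, in place of the equation for $\Omega$.
\end{rem}

For $Z,Z'\in\fz$, the functions $Zu=\tr T_Z$ and $\ip{Z}{Z'}$ are constant on $P$. So there is $Z_0\in\fz$ such that the gradient of
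\[
u_0=u-\ell_{Z_0}
\]
is orthogonal to $\fz$. The function $u_0$ is harmonic on $P$. For $\gamma\in G'_P$ we have $u_0\circ\gamma=u_0+\vartheta(\gamma)$. Here $\vartheta(\gamma)$ is a linear combination of the numbers $\log|\det\gamma_*|$, taken on the eigenspaces of $T_{Z_0}$.

Extend $u_0$ to $M$ by $N$-invariance, and extend $\vartheta$ to a homomorphism $G'\to\R$ that is trivial on $N$. Its differential vanishes on $\fz$ by the choice of $Z_0$, and it vanishes on any semisimple algebra. Hence
\begin{equation}\label{eq:theta}
u_0\text{ is $G^0$-invariant and }\vartheta\in\mathrm{Hom}(G'/G^0,\R).
\end{equation}
If $\vartheta=0$, then $u_0$ is constant by the maximum principle. If $u_0$ is constant, then $\nabla u=Z_0$ on $P$, and the soliton is normal by Lemmas \ref{lem:normal} and \ref{lem:parallel}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:ext} it suffices to prove normality. This is a local condition, so we may assume that the group acts on $M$ itself. We apply the preceding results to $\tilde M$.

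Suppose first that a closed unimodular subgroup $H\subset\Iso(M)$ acts cocompactly. Then $\Iso(M)$ is unimodular. Indeed, the compact space $\Iso(M)/H$ carries a relatively invariant measure whose multiplier is the modular function, and its total mass is finite. Let $G$ be the lift of $\Iso(M)$ to $\tilde M$. Then $\chi=1$, so $u$ is $G$-invariant. Being harmonic on $P$, it is constant, and Lemma \ref{lem:normal} applies.

Suppose next that a connected group acts cocompactly. Let $G$ be the lift of $\Iso(M)^0$. Then $G=\Gamma G^0$, where the deck group $\Gamma$ acts trivially on $\fg$. In particular $G'=G$. Write $\gamma\in\Gamma$ as $\gamma=\gamma_Pa$ with $\gamma_P\in G_P$ and $a\in N$. Then $(\gamma_P)_*=a_*^{-1}$ is unipotent on $\fn$, so $\vartheta(\gamma)=0$. With \eqref{eq:theta} this gives $\vartheta=0$, and the soliton is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
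By Lemma \ref{lem:ext}, conditions (1)--(3) are equivalent to normality. We may therefore assume $M=\tilde M$ and take $G=\Iso(M)$.

\emph{Normality implies (4).} If $\Lie_XS=0$, then $\phi_t^*g=g(e^{2tS}\cdot,\cdot)$. Near each point $x$ of an open dense set, $S$ has a smooth orthonormal eigenframe with smooth eigenvalues $s_i$. In this frame $\phi_t^*g=\mathrm{diag}(e^{2ts_i})$. Let $J$ be a scalar curvature invariant. Computing it for $\phi_t^*g$ in this frame shows that $J(\phi_tx)$ is a finite sum of terms $c\,t^je^{at}$ with $a$ real. By cocompactness this function of $t$ is bounded on $\R$, so it is constant. By continuity $J\circ\phi_t=J$ on $M$.

\emph{(4) implies (5).} By Weyl's theorem on orthogonal invariants, for each $j$ there is a linear isometry $T_xM\to T_{\phi_tx}M$ matching $R,\dots,\nabla^jR$. By compactness of the orthogonal group, one isometry works for all $j$. The metric is real analytic, being a time slice of a Ricci flow \cite{Ko}. On a complete simply connected analytic manifold, such a linear isometry is the differential of a global isometry \cite[Chapter VI, \S\S6--7]{KN}. Hence $\phi_tx\in G\cdot x$ for all $t$.

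\emph{(5) implies normality.} The field $X_\beta$ and all Killing fields are tangent to the orbits. By Theorem \ref{thm:structure}(5), so is $\nabla u$. Then \eqref{eq:theta} gives $0=\ip{\nabla u}{\nabla u_0}=|\nabla u_0|^2$, and the soliton is normal.

Finally let $\dim M\le3$. Since the soliton is non-trivial, \eqref{eq:key} shows that $\fn\ne0$. If $\dim P\le1$, then $\dv T=0$ says that $T$ is parallel, and Lemma \ref{lem:normal} applies. Otherwise $\dim P=2$ and $\dim N=1$. Then $du^2=\Ric^P+g_P$ is pointwise a multiple of $g_P$. So $du=0$, and Lemma \ref{lem:normal} applies again.
\end{proof}

\section{A soliton without extensions, and applications}

We begin with the example. Its base solves the harmonic-Einstein equations studied in \cite{Lo,LT}. The difference from the solitons there is that the monodromy does not preserve volume, which produces a gradient term in $X$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
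Let $(\Sigma,g_0)$ be a closed oriented hyperbolic surface with a nonzero holomorphic $1$-form $\omega$. On the universal cover $P$ write $\omega=du_1+i\,du_2$. Then $du_1^2+du_2^2=q\,g_0$ for a smooth function $q\ge0$ on $\Sigma$. The equation
\[
\Delta_{g_0}\sigma=e^{2\sigma}-1-q
\]
has the subsolution $0$ and the supersolution $\frac12\log(1+\max q)$, so it has a smooth solution on $\Sigma$. The metric $g_P=e^{2\sigma}g_0$ satisfies $\Ric^P=-g_P+du_1^2+du_2^2$, and the $u_i$ are harmonic. On $P\times\R^2\cong\R^4$ put $u=u_1+u_2$ and
\[
g=g_P+e^{2u_1}dx_1^2+e^{2u_2}dx_2^2,\qquad X=x_1\partial_{x_1}+x_2\partial_{x_2}-\nabla u .
\]
The Ricci tensor of $g$ has no mixed terms. It equals $-g_P-\Hess^Pu$ on $TP$, and it has eigenvalue $-\ip{\nabla u}{\nabla u_i}$ on $\partial_{x_i}$. Hence $\Ric=-g+\frac12\Lie_Xg$.

For $\gamma\in\pi_1(\Sigma)$ we have $u_i\circ\gamma=u_i+c_i(\gamma)$ with constants $c_i(\gamma)$. So
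\[
(y,x_1,x_2)\mapsto(\gamma y,\,e^{-c_1(\gamma)}x_1,\,e^{-c_2(\gamma)}x_2)
\]
is an isometry. Together with the translations of $\R^2$, these maps act cocompactly. In particular $g$ is complete.

The scalar curvature is $-2-|\nabla u|^2$. The form $du$ vanishes exactly at the zeros of $\omega$, which exist because the genus is at least two. So the scalar curvature is not constant, and Lemma \ref{lem:ext} excludes the extensions.
\end{proof}

For the two corollaries, recall that $\phi_t$ normalizes $G=\Iso(M)$ and its identity component. So $G$ preserves every $\phi_t^*g$. Together with the maps $\Psi_t$, it gives a proper, isometric, cocompact action of $G\rtimes\R$ on $\hat M$.

\begin{proof}[Proof of Corollary \ref{cor:codim}]
Codimension one is Theorem \ref{thm:main}. For an integer $m\ge1$, take the extension with $L=\alpha$ and $\alpha^2=1/(\tr S+m)$. Then
\[
w\Delta w+(m-1)|\nabla w|^2=\alpha^2(\tr S+m)\,w^2=w^2 .
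\]
By the warped product equations \cite[9.106]{Be}, the metric $\hat g+w^2g_{\R^m}$ is $(-1)$-Einstein. Each element of $G\rtimes\R$ multiplies $w$ by a constant, so it extends to an isometry by a homothety of $\R^m$. With the translations of $\R^m$ these isometries act cocompactly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
We use two results.
\begin{itemize}
\item By \cite[Theorem A and its equivariant form]{MW}, an Einstein manifold with $\lambda<0$ and a proper cocompact isometric action of a connected group is a product $H\times K$. Here $K$ is compact, and the group acts transitively on $H$ and trivially on $K$.
\item By \cite[Corollary B]{BL2}, a homogeneous expanding soliton is isometric to a solvsoliton.
\end{itemize}
These settle the case of a trivial soliton.

Otherwise apply the first result to the Einstein extension $\hat M$ and the group $G^0\rtimes\R$. This group changes $r$ only by constants, so $r=r_H+r_K$ with $r_H$ and $r_K$ functions on the two factors. The function $\Delta r=\alpha\tr S$ is constant, and $\Delta r_H$ is constant by homogeneity. Thus $\Delta r_K$ is constant, and we may take $r_K=0$.

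Hence $M=\{r=0\}=H_0\times K$, where $G^0$ is transitive on $H_0=\{r_H=0\}$. Restricting \eqref{eq:soliton} to a slice $H_0\times\{y\}$, with the tangential part of $X$, shows that $H_0$ is an expanding soliton. So it is a solvsoliton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Regard the Einstein manifold $\hat M$ as a soliton with $X=0$. The given group $G$ is then admissible. Since $\chi\neq1$, we have $\fn\ne0$ and $b>0$. By \eqref{eq:key}, $\Hess u=E$ and $|\nabla u|^2=b$. In Theorem \ref{thm:structure}, the field $\nabla u$ is therefore parallel on $P$, and $T_{\nabla u}=\beta$.

Put $\alpha=1/\sqrt b$ and $r=\alpha u$. Then $P=\R\times P'$ and $h_{(r,y)}=h_{(0,y)}(e^{2\alpha r\beta}\cdot,\cdot)$. So the metric is $dr^2+\phi_{\alpha r}^*g$, where $g$ is the induced metric on $M=P'\times N$ and $\phi_t$ is the flow of $X_\beta$. The shape operator of $M$ is $\alpha E$, and its $r$-derivative vanishes. The Gauss and radial equations give
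\[
\Ric^M=-g+\alpha^2b\,E=-g+\tfrac12\Lie_{X_\beta}g .
\]
Thus $M$ is a non-trivial soliton, and $\hat M$ is its extension.

Let $C\subset\hat M$ be compact with $G\cdot C=\hat M$. Write $x\in M$ as $x=\gamma z$ with $z\in C$. As $\gamma$ shifts $r$ by a constant, the isometry $\gamma\Psi_{r(z)}$ preserves $M$. It maps $\Psi_{-r(z)}z$ to $x$. The points $\Psi_{-r(z)}z$, $z\in C$, form a compact subset of $M$, so $\Iso(M)$ is cocompact.
\end{proof}

\appendix

\section{The canonical filtration of a nilpotent Lie algebra}

We prove Lemma \ref{lem:filtration} directly, in the manner of Kempf's optimal filtrations \cite{Ke}.

\begin{proof}[Proof of Lemma \ref{lem:filtration}]
A basis with real weights $a_i$ defines a decreasing filtration. Call the filtration \emph{compatible} if it satisfies (1). In any adapted basis, this means that $a_l\ge a_i+a_j$ whenever $c_{ij}^l\ne0$.

The weight vectors of compatible filtrations form a finite union of closed convex cones. So some compatible filtration, with weights $\beta_i$, minimizes $\sum(1-a_i)^2$. Any two filtrations have a common adapted basis, and averaging the weights in that basis preserves compatibility. By strict convexity the minimizer is unique. It is therefore preserved by all automorphisms. Comparing it with its rescalings gives (2).

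Let $\fn'$ be the associated graded Lie algebra, which is nilpotent. Suppose that a homogeneous basis of $\fn'$ carries weights $a_i$ compatible with the bracket of $\fn'$. Lift the basis to $\fn$. For small $\epsilon>0$, the weights $\beta_i+\epsilon a_i$ are compatible with the bracket of $\fn$. Minimality gives
\begin{equation}\label{eq:opt}
\sum(1-\beta_i)a_i\le0 .
\end{equation}

Suppose that some nonzero $U\in\fn'$ is homogeneous of degree $s\le0$. By nilpotency, $U$ is not in the image of $\ad_U$. So $\ad_U$ has a homogeneous Jordan basis in which $U$ is a chain of length one. Give each chain $V,\ad_UV,\dots,\ad_U^dV$ the weights $-d,-d+2,\dots,d$. This defines the monodromy filtration of $\ad_U$. It is preserved by maps commuting with the nilpotent operators, and it is compatible with tensor products \cite[\S1.6]{De}. Since $\ad_U$ is a derivation, it is therefore compatible with the bracket.

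The weights remain compatible if we raise the weight of $U$ from $0$ to $2$, because $\ad_U$ raises weights by $2$. In \eqref{eq:opt}, the vector $U$ then contributes $2(1-s)>0$. Every other chain contributes $-s\sum_{j=0}^dj(2j-d)\ge0$. This contradiction shows that all $\beta_i$ are positive.

Finally, an automorphism $\Phi$ induces a graded automorphism of $\fn'$. The logarithms $a_i$ of the moduli of its eigenvalues define a second grading of $\fn'$. Applying \eqref{eq:opt} to $\pm a_i$ gives $\sum\beta_ia_i=\sum a_i$, which is (3).
\end{proof}

\end{document}
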